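\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}^1}
\newcommand{\Bord}{\mathcal{B}ord_2^{\,area}}
\newcommand{\aQFT}{\mathrm{aQFT}}
\newcommand{\cRFrob}{c\mathcal{RF}rob}

\title{Area-dependent quantum field theories\\ from their correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

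\begin{document}
\maketitle

\begin{abstract}
An area-dependent quantum field theory is a functor on two-dimensional bordisms
whose connected components carry an area. Runkel and Szegedy showed that these
theories are classified by commutative regularised Frobenius algebras.

We give a short and complete proof of this classification for their general class
of target categories. We write down the theory only on surfaces without outgoing
boundary, and characterise its value on any other bordism by testing against these.
Functoriality is then formal, and the only glueing to be computed is the attachment
of a single tube. The proof uses the classification of surfaces, but neither a
presentation of the bordism category nor the classification of topological theories.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

An \textsl{area-dependent quantum field theory} (aQFT) is a symmetric monoidal functor
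\begin{equation}
  \Zc:\Bord\to\Sc
\end{equation}
on two-dimensional bordisms with an area for each connected component, which depends
continuously on these areas. The target $\Sc$ is a symmetric monoidal category with
topological hom-sets and separately continuous composition, for example Hilbert spaces
with the strong operator topology. Only cylinders from one circle to another may have
area zero. For this reason $\Zc(\Sb)$ need not be dualisable, and in the motivating
example, two-dimensional Yang-Mills theory, it is infinite-dimensional. Early
discussions of such theories are \cite[Sec.\,1.4]{Se} and \cite[Sec.\,4.5]{Ba}, and a
variant with complex areas is studied in \cite{We}.

Two-dimensional topological theories correspond to commutative Frobenius algebras
\cite{Di,Ab}. Runkel and Szegedy extended this to aQFTs by introducing
\textsl{regularised Frobenius algebras} (RFAs), whose structure maps depend on a
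positive parameter. Their classification theorem is the following, see
\cite[Thms.\,1.2 and 3.10]{RS1}, and \cite{RS2} for Hilbert spaces. We prove it as
Theorem~\ref{thm:main}. The state-sum and defect constructions of \cite{RS1} are not
treated here.

\begin{theorem}\label{thm:intro}
Evaluation on the circle is an equivalence from the category of aQFTs with values in
$\Sc$ to the category of commutative RFAs in $\Sc$.
\end{theorem}

The difficulty is to build a functor from an algebra $A$. In \cite{RS1} the functor is
defined on normal forms of bordisms, and for its compatibility with glueing the reader
is referred to the topological case. There the standard proofs show that the Frobenius
algebra axioms generate all relations between elementary bordisms. This is done by
rewriting an arbitrary composite into normal form \cite{Ab,Ko}, or by analysing paths
of Morse functions \cite{MS}.

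Our proof has no such step. To a connected surface of genus $g$ with $n$ ingoing and no
outgoing circles we assign the \textsl{correlator}
\begin{equation}\label{eq:intro-corr}
  \omega^{g,n}=\eps\circ\mu^{(2g+n)}\circ(\gamma^{\otimes g}\otimes\id_{A^{\otimes n}})\ ,
\end{equation}
where $\eps$ is the counit, $\mu^{(k)}$ the product of $k$ factors and $\gamma$ the
copairing. Taking tensor products defines $\omega(\Xi)$ for every bordism $\Xi$ with
empty target. We then say that a morphism $f$ \textsl{realises} a bordism $\Sigma$ if
\begin{equation}\label{eq:intro-real}
  \omega\big(\Xi\circ(\id\sqcup\,\Sigma\sqcup\id)\big)
  =\omega(\Xi)\circ(\id\otimes f\otimes\id)
  \qquad\text{for all }\Xi\ .
\end{equation}
This condition is preserved by composition and tensor product, and it determines $f$.
So we have a functor as soon as the bordisms in some generating set can be realised,
and the relations between these generators never enter. As generators we take the
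permutations, the bordisms with empty target, and the tubes with two outgoing circles.
The first two kinds are realised by the definition of $\omega$. For the tubes one needs
the zig-zag identity. The argument does not use iterated coproducts or
cocommutativity, and since a bordism with empty target has no components of area zero,
these do not occur in the glueing computation.

Several ingredients are known. For ordinary Frobenius algebras,
\eqref{eq:intro-corr} and its two glueing identities are the degree zero case of
cohomological field theory \cite{KM}, see \cite[Sec.\,3]{DM}. They also underlie the
description of surfaces as the modular envelope of the commutative operad \cite{Ma,CL}.
This is the earlier approach closest to ours. It passes between ingoing and outgoing
circles by the self-duality of $A$, which an RFA lacks in general. We use
\eqref{eq:intro-real} instead, which adapts the idea of testing against all ways of
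closing up a bordism from the universal construction of \cite{BHMV}. Factorising a
bordism through a copairing in the absence of duals is the idea behind the thick
morphisms of \cite{ST}. Finally, the identities in Lemma~\ref{lem:area}, and the idea of
proving continuity by collecting the variable areas in cylinders, come from
\cite[Sec.\,2.1]{RS1}. We prove all the algebraic statements that we need, and the only
topological input is the classification of compact oriented surfaces.

\bigskip

Section~\ref{sec:rfa} contains the algebra: the definition of an RFA, a lemma which
lets us drop the areas from the notation, and the identities for correlators. In
Section~\ref{sec:aqft} we recall bordisms with area, construct the functor and prove
the equivalence.

\section{Regularised Frobenius algebras}\label{sec:rfa}

\subsection{Definition of regularised Frobenius algebras}

Throughout, $(\Sc,\otimes,\Ib)$ is a symmetric monoidal category with braiding $\sigma$,
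taken to be strict as in \cite{RS1}. Its hom-sets are topological spaces, and
composition is continuous in each argument separately. No continuity is assumed of
$\otimes$. Limits of sequences in hom-sets are understood to be unique. This convention
is implicit in \cite{RS1} and cannot simply be dropped, see Remark~\ref{rem:final}.
When an object $A$ is fixed we write $\id_n$ for the identity of $A^{\otimes n}$, and
$\id:=\id_1$.

\begin{definition}[{\cite[Sec.\,2.1]{RS1}}]
A \textsl{regularised Frobenius algebra} consists of an object $A\in\Sc$ and morphisms
\[
  \mu_a:A^{\otimes2}\to A\ ,\quad \eta_a:\Ib\to A\ ,\quad
  \Delta_a:A\to A^{\otimes2}\ ,\quad \eps_a:A\to\Ib \qquad (a>0)
\]
with the following two properties.
\begin{enumerate}
\item Whenever $a+b=c+d$,
\begin{gather}
  \mu_a\circ(\eta_b\otimes\id)=\mu_c\circ(\id\otimes\eta_d)=:P_{a+b}\ ,\quad
  \mu_a\circ(\mu_b\otimes\id)=\mu_c\circ(\id\otimes\mu_d)\ ,\label{eq:alg}\\
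  (\eps_b\otimes\id)\circ\Delta_a=(\id\otimes\eps_d)\circ\Delta_c=:P'_{a+b}\ ,\quad
  (\Delta_b\otimes\id)\circ\Delta_a=(\id\otimes\Delta_d)\circ\Delta_c\ ,\label{eq:coalg}\\
  (\mu_a\otimes\id)\circ(\id\otimes\Delta_b)=\Delta_c\circ\mu_d
  =(\id\otimes\mu_a)\circ(\Delta_b\otimes\id)\ .\label{eq:frob}
\end{gather}
\item With $P_0:=P'_0:=\id$, the map
\begin{equation}\label{eq:cont}
  \Rb_{\ge0}^n\to\Sc(A^{\otimes n},A^{\otimes n})\ ,\qquad
  (a_1,\dots,a_n)\mapsto P_{a_1}\otimes\dots\otimes P_{a_n}
\end{equation}
is continuous for each $n\ge1$, and so is the corresponding map for $P'$.
\end{enumerate}
The RFA is \textsl{commutative} if $\mu_a\circ\sigma=\mu_a$ for all $a$. A
\textsl{morphism of RFAs} is a morphism in $\Sc$ which intertwines all four families.
The category of commutative RFAs is denoted by $\cRFrob(\Sc)$.
\end{definition}

\subsection{Moving area in a connected diagram}

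Let $A$ be an RFA. We read composites of structure maps as string diagrams and call the
positive parameter of a vertex its \textsl{area}. Each side of
\eqref{eq:alg}--\eqref{eq:frob} depends only on the sum of its two areas. We will use two
observations.
\begin{itemize}
\item[(A)] If the value of a connected diagram is unchanged whenever area is moved
between adjacent vertices, then it depends only on the total area. Indeed, one can push
area towards the root of a spanning tree until every other vertex has a prescribed small
area.
\item[(B)] If $f_b:X\to A$ ($b>0$) is a family such that $P_a\circ f_b$ depends only on
$a+b$ for $a,b>0$, then $P_a\circ f_b=f_{a+b}$. To see this, let $c\to0$ in
$P_{a+c}\circ f_b=P_c\circ f_{a+b}$. The same argument applies to $P'$, and to families
$A\to X$ composed on the other side.
\end{itemize}

\begin{lemma}\label{lem:area}
Let $A$ be an RFA.
\begin{enumerate}
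\item We have $P'=P$. For $v\in\{\mu,\eta,\Delta,\eps,P\}$, attaching $P_a$ to any one
leg of $v_b$ gives $v_{a+b}$.
\item The value of a connected diagram with vertices $\mu,\eta,\Delta,\eps,P$ depends on
their areas only through the total area.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsl{Part 1:} In each of the three diagrams
\begin{gather*}
  \mu_a\circ(\eta_b\otimes\eta_c)=P_{a+b}\circ\eta_c\ ,\qquad
  \mu_a\circ(\eta_b\otimes\mu_c)=P_{a+b}\circ\mu_c\ ,\\
  (\eps_a\otimes\id)\circ\Delta_b\circ\mu_c\circ(\id\otimes\eta_d)=P'_{a+b}\circ P_{c+d}\ ,
\end{gather*}
any two adjacent vertices on the left form one side of a defining relation. So (A) and
(B) give
\[
  P_a\circ\eta_b=\eta_{a+b}\ ,\qquad P_a\circ\mu_b=\mu_{a+b}\ ,\qquad
  P'_{a+b}=P'_a\circ P_b=P_{a+b}\ .
\]
By associativity,
$\mu_b\circ(P_a\otimes\id)=P_a\circ\mu_b=\mu_b\circ(\id\otimes P_a)$. This proves $P'=P$
and the claim for $\eta$, $\mu$ and $P$. Turning the diagrams for $\eta$ and $\mu$ upside
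down proves it for $\eps$ and $\Delta$.

\smallskip\noindent
\textsl{Part 2:} By Part~1, one can split off $P_c$ from a vertex of area greater than
$c$ and absorb it at the other end of the wire. Now apply (A).
\end{proof}

From now on we mostly omit areas. An equation between connected diagrams without
parameters means equality for all choices of positive areas with the same total on both
sides. Such an equation may be applied inside a larger diagram, and a vertex $P$ which is
adjacent to another vertex may be erased.

\subsection{Correlators of a commutative RFA}

Let $A$ be a commutative RFA, with \textsl{pairing} $\beta:=\eps\circ\mu$ and
\textsl{copairing} $\gamma:=\Delta\circ\eta$. Precomposing the first equality in
\eqref{eq:frob} with $\id\otimes\eta$, and then applying $\eps\otimes\id$, gives
\begin{equation}\label{eq:zigzag}
  (\mu\otimes\id)\circ(\id\otimes\gamma)=\Delta\ ,\qquad
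  (\beta\otimes\id)\circ(\id\otimes\gamma)=P\ .
\end{equation}
By associativity and commutativity, all ways of multiplying $n\ge2$ factors with $n-1$
copies of $\mu$ give the same morphism $\mu^{(n)}:A^{\otimes n}\to A$. Put
$\mu^{(1)}:=P$ and $\mu^{(0)}:=\eta$. Then $\mu^{(n)}$ is invariant under permutations of
its inputs, and
\begin{equation}\label{eq:genass}
  \mu\circ(\mu^{(p)}\otimes\mu^{(q)})=\mu^{(p+q)}\qquad(p,q\ge0)\ .
\end{equation}
If $p$ or $q$ is at most $1$, this uses the unit relation or the erasure of a $P$. For
$g,n\ge0$ we define the \textsl{correlator}
\begin{equation}\label{eq:corr}
  \omega^{g,n}:=\eps\circ\mu^{(2g+n)}\circ(\gamma^{\otimes g}\otimes\id_n)\ :\
  A^{\otimes n}\to\Ib\ .
\end{equation}
It too is invariant under permutations of its inputs. We write $\beta_a$, $\gamma_a$ and
$\omega^{g,n}_a$ to indicate that the total area is $a$.

\begin{lemma}\label{lem:corr}
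Let $A$ be a commutative RFA.
\begin{enumerate}
\item The families $\gamma$ and $\omega^{0,n}$ ($n\ge0$) determine the structure maps of $A$.
\item For all $g,h,n,p,q\ge0$,
\begin{align}
  \omega^{g,2+n}\circ(\gamma\otimes\id_n)&=\omega^{g+1,n}\ ,\label{eq:glue1}\\
  (\omega^{g,p+1}\otimes\omega^{h,1+q})\circ(\id_p\otimes\gamma\otimes\id_q)
  &=\omega^{g+h,p+q}\ .\label{eq:glue2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
\textsl{Part 1:} By \eqref{eq:genass} and \eqref{eq:zigzag},
\begin{equation}\label{eq:recover}
  (\omega^{0,p+1}\otimes\id)\circ(\id_p\otimes\gamma)
  =(\beta\otimes\id)\circ(\mu^{(p)}\otimes\gamma)=\mu^{(p)}\ .
\end{equation}
This determines $\eta$ and $\mu$, and hence $\Delta$ by \eqref{eq:zigzag}. Finally,
$\eps=\omega^{0,1}$.

\smallskip\noindent
\textsl{Part 2:} Equation \eqref{eq:glue1} holds by definition. For $g=h=0$, the left
side of \eqref{eq:glue2} is, by \eqref{eq:recover} and \eqref{eq:genass},
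\[
  \omega^{0,1+q}\circ(\mu^{(p)}\otimes\id_q)
  =\beta\circ(\mu^{(p)}\otimes\mu^{(q)})=\omega^{0,p+q}\ .
\]
In general, use this case with $2g+p$ and $2h+q$ in place of $p$ and $q$, and precompose
with $\gamma^{\otimes g}\otimes\id_p\otimes\gamma^{\otimes h}\otimes\id_q$. By permutation
invariance it does not matter which inputs of a correlator receive the copairings.
\end{proof}

\section{Area-dependent QFTs as functors}\label{sec:aqft}

\subsection{Bordisms with area and aQFTs}

We recall the definitions of \cite[Sec.\,3.1]{RS1}. The objects of $\Bord$ are closed
oriented $1$-manifolds. A morphism is a compact oriented bordism together with an
\textsl{area} for each connected component, taken up to diffeomorphisms which respect the
orientation, the boundary parametrisation and the areas. Areas are positive real numbers,
except that a cylinder with one ingoing and one outgoing circle may have area $0$.
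Composition is glueing, under which areas add, and the tensor product is disjoint union.

\begin{definition}
An \textsl{aQFT with values in $\Sc$} is a symmetric monoidal functor $\Zc:\Bord\to\Sc$
whose value on each fixed bordism is a continuous function of the tuple of areas. With
monoidal natural transformations as morphisms, aQFTs form a category $\aQFT(\Sc)$.
\end{definition}

Let $\Bc\subset\Bord$ be the full subcategory on the objects $n:=(\Sb)^{\sqcup n}$,
$n\ge0$, regarded as a strict symmetric monoidal category. Its \textsl{permutations} are
the unions of cylinders of area $0$. Every object of $\Bord$ is isomorphic to some $n$ by
cylinders of area $0$, so the inclusion is an equivalence. Moreover, a symmetric monoidal
functor on $\Bc$ can be made strict using its coherence isomorphisms
$\Zc(1)^{\otimes n}\cong\Zc(n)$. Both steps only compose the values of $\Zc$ with fixed
isomorphisms, and so preserve continuity. We may therefore take aQFTs to be strict
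symmetric monoidal functors on $\Bc$.

We use the classification of compact oriented surfaces \cite[Ch.\,9]{Hi} in the
following standard form, cf.\ \cite[Sec.\,1.4]{Ko}.
\begin{quote}
\textsl{Two bordisms with area $m\to n$ are equal in $\Bc$ if and only if there is a
bijection between their connected components which preserves the genus, the area, and
the sets of numbered ingoing and outgoing circles on each component.}
\end{quote}
All equalities between bordisms below are read off from this.

Let $\bar\mu_a:2\to1$, $\bar\eta_a:0\to1$, $\bar\Delta_a:1\to2$ and $\bar\eps_a:1\to0$ be
the connected bordisms of genus $0$ and area $a$. They satisfy
\eqref{eq:alg}--\eqref{eq:frob} and commutativity, because in each relation all sides are
connected, of genus $0$ and of the same area. Here $P_a$ and $P'_a$ are the cylinder of
area $a$. So for an aQFT $\Zc$ the images of these bordisms make $\Zc(1)$ a commutative
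RFA, with \eqref{eq:cont} being continuity on unions of cylinders. This defines a functor
\begin{equation}\label{eq:G}
  G:\aQFT(\Sc)\to\cRFrob(\Sc)\ ,\qquad \Zc\mapsto\Zc(1)\ ,\quad\theta\mapsto\theta_1\ .
\end{equation}
Let $\bar\beta_a$, $\bar\gamma_a$ and $\bar\omega^{g,n}_a$ be the bordisms given by the
formulas for $\beta_a$, $\gamma_a$ and $\omega^{g,n}_a$. Thus $\bar\gamma_a:0\to2$ is a
\textsl{tube} with two outgoing circles, $\bar\omega^{g,n}_a:n\to0$ is the connected
bordism of genus $g$ and area $a$, and $\bar\beta_a=\bar\omega^{0,2}_a$.

\begin{lemma}\label{lem:gen}
Under composition and disjoint union, $\Bc$ is generated by the permutations, the
bordisms with target $0$ and the tubes $\bar\gamma_a$.
\end{lemma}

\begin{proof}
We use induction on $n$ for $\Sigma:m\to n$, the case $n=0$ being trivial. Consider the
component containing the last outgoing circle. If its area is $0$, then
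$\Sigma=(\Sigma'\sqcup\id)\circ\pi$ with $\Sigma':m-1\to n-1$ and a permutation $\pi$.
Otherwise, make this circle the last ingoing one and reduce the area of the component by
a small $a>0$. The resulting $\Sigma':m+1\to n-1$ satisfies
$\Sigma=(\Sigma'\sqcup\id)\circ(\id_m\sqcup\,\bar\gamma_a)$.
\end{proof}

\subsection{The aQFT of a commutative RFA}

Fix a commutative RFA $A$. Let $\Xi:n\to0$ be a bordism. All its components have positive
area. By ordering them, and ordering the circles on each of them, we can write
\begin{equation}\label{eq:decomp}
  \Xi=\big(\bar\omega^{g_1,n_1}_{a_1}\sqcup\dots\sqcup\bar\omega^{g_r,n_r}_{a_r}\big)\circ\pi
\end{equation}
with a permutation $\pi$. Using the same letter for the permutation of tensor factors, we
set
\[
  \omega(\Xi):=\big(\omega^{g_1,n_1}_{a_1}\otimes\dots\otimes\omega^{g_r,n_r}_{a_r}\big)\circ\pi
  \ :\ A^{\otimes n}\to\Ib\ ,
\]
which is $\id_\Ib$ for the empty surface. The order of the circles on a component is
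irrelevant because correlators are permutation invariant. The order of the components is
irrelevant because $\sigma$ is natural and $\sigma_{\Ib,\Ib}=\id_\Ib$. Hence $\omega$ is
well defined, and for all $\Xi$, $\Xi'$ and all permutations $\pi$,
\begin{equation}\label{eq:mult}
  \omega(\Xi\sqcup\Xi')=\omega(\Xi)\otimes\omega(\Xi')\ ,\qquad
  \omega(\Xi\circ\pi)=\omega(\Xi)\circ\pi\ .
\end{equation}

\begin{definition}
A morphism $f:A^{\otimes m}\to A^{\otimes n}$ \textsl{realises} a bordism with area
$\Sigma:m\to n$ if
\begin{equation}\label{eq:real}
  \omega\big(\Xi\circ(\id_k\sqcup\,\Sigma\sqcup\id_l)\big)
  =\omega(\Xi)\circ(\id_k\otimes f\otimes\id_l)
\end{equation}
for all $k,l\ge0$ and all $\Xi:k+n+l\to0$.
\end{definition}

\begin{lemma}\label{lem:real}\leavevmode
\begin{enumerate}
\item If $f$ and $f'$ realise $\Sigma$ and $\Sigma'$, then $f\otimes f'$ realises
$\Sigma\sqcup\Sigma'$, and $f'\circ f$ realises $\Sigma'\circ\Sigma$ whenever this is
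defined.
\item A permutation $\pi$ is realised by $\pi$, a bordism $\Sigma:m\to0$ by
$\omega(\Sigma)$, and $\bar\gamma_a$ by $\gamma_a$.
\item Every bordism with area is realised by exactly one morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsl{Part 1:} For the composite, apply \eqref{eq:real} twice. Since $k$ and $l$ are
arbitrary, \eqref{eq:real} is preserved under tensoring with identities, and
$f\otimes f'$ is a composite of two morphisms obtained in this way.

\smallskip\noindent
\textsl{Part 2:} The first two claims follow from \eqref{eq:mult}. For the second, note
that $\Xi\circ(\id_k\sqcup\,\Sigma\sqcup\id_l)$ is $\Sigma\sqcup\Xi$ precomposed with a
permutation.

For the tube, let $\Xi:k+2+l\to0$ and mark the circles $k+1$ and $k+2$. Write
$\Xi=(\Xi_0\sqcup\Xi_1)\circ\pi$, where $\Xi_0$ consists of the components with a marked
circle. We can arrange that one of the following holds:
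\begin{itemize}
\item $\Xi_0=\bar\omega^{g,2+n}_b$, and $\pi$ takes $k+1,k+2$ to $1,2$;
\item $\Xi_0=\bar\omega^{g,p+1}_b\sqcup\bar\omega^{h,1+q}_c$, and $\pi$ takes $k+1,k+2$ to
$p+1,p+2$.
\end{itemize}
By naturality of the braiding, moving $\bar\gamma_a$ or $\gamma_a$ through $\pi$ leaves
the same permutation of the unmarked circles in $\Bc$ and in $\Sc$. So by \eqref{eq:mult}
we may assume $\Xi=\Xi_0$. Attaching the tube gives $\bar\omega^{g+1,n}_{a+b}$ in the
first case and $\bar\omega^{g+h,p+q}_{a+b+c}$ in the second. Thus \eqref{eq:real} is
\eqref{eq:glue1} or \eqref{eq:glue2}.

\smallskip\noindent
\textsl{Part 3:} Existence follows from Parts 1 and 2 and Lemma~\ref{lem:gen}. For
uniqueness, let $f$ realise $\Sigma:m\to n$ and use induction on $n$. If $n=0$, then
taking $\Xi$ empty gives $f=\omega(\Sigma)$. If $n\ge1$, then by Parts 1 and 2
\[
  f_a:=(\id_{n-1}\otimes\beta_a)\circ(f\otimes\id)
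  \quad\text{realises}\quad
  (\id_{n-1}\sqcup\,\bar\beta_a)\circ(\Sigma\sqcup\id):m+1\to n-1\ .
\]
So $f_a$ is determined by $\Sigma$ for each $a>0$. By \eqref{eq:zigzag},
\[
  (f_a\otimes\id)\circ(\id_m\otimes\gamma_a)=(\id_{n-1}\otimes P_{2a})\circ f\ ,
\]
and by \eqref{eq:cont} this converges to $f$ as $a\to0$. Hence $f$ is determined by
$\Sigma$.
\end{proof}

Put $\Zc^A(n):=A^{\otimes n}$, and let $\Zc^A(\Sigma)$ be the morphism which realises
$\Sigma$.

\begin{proposition}\label{prop:ZA}
$\Zc^A$ is an aQFT, and $G(\Zc^A)=A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:real}, $\Zc^A$ is a strict symmetric monoidal functor.

To prove continuity, fix a bordism $m\to n$ with $r$ components, and write $\Sigma_{a}$
for this bordism with an allowed tuple of areas $a\in\Rb_{\ge0}^r$. The tuples $a/2+t$
with $t\in\Rb_{\ge0}^r$ form a neighbourhood of $a$. Each component of $\Sigma_{a/2}$
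without an ingoing circle has positive area, and we cut out of it a disc with half of that
area. This gives $\Sigma_{a/2}=\Sigma'\circ D$, where $D$ is the union of $\id_m$ and the
discs, and every component of $\Sigma'$ has an ingoing circle. Let $C_t$ be the union of
cylinders over the source of $\Sigma'$ with area $t_i$ at one chosen circle of the $i$-th
component, and area $0$ at all other circles. Then
\[
  \Zc^A(\Sigma_{a/2+t})=\Zc^A(\Sigma')\circ\Zc^A(C_t)\circ\Zc^A(D)\ .
\]
The cylinder of area $2c>0$ is $(\bar\beta_c\sqcup\id)\circ(\id\sqcup\,\bar\gamma_c)$, so
$\Zc^A$ sends it to $P_{2c}$ by \eqref{eq:zigzag}. The middle factor is therefore
continuous in $t$ by \eqref{eq:cont}. The outer factors are constant, so the composite is
continuous.

By Part~2 of Lemma~\ref{lem:real}, the commutative RFAs $G(\Zc^A)$ and $A$ have the same
copairing and the same correlators. They are equal by Part~1 of Lemma~\ref{lem:corr}.
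\end{proof}

\subsection{Equivalence of aQFTs and commutative RFAs}

\begin{theorem}\label{thm:main}
Evaluation on the circle, $G:\aQFT(\Sc)\to\cRFrob(\Sc)$, is an equivalence.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ZA}, $G$ is essentially surjective. It is faithful because a
monoidal natural transformation satisfies $\theta_n=\theta_1^{\otimes n}$. To see that it
is full, let $\varphi:G(\Zc)\to G(\Zc')$ be a morphism of RFAs, and consider the bordisms
$\Sigma:m\to n$ with
\[
  \varphi^{\otimes n}\circ\Zc(\Sigma)=\Zc'(\Sigma)\circ\varphi^{\otimes m}\ .
\]
This class is closed under composition and disjoint union, and it contains the
permutations and $\bar\mu_a,\bar\eta_a,\bar\Delta_a,\bar\eps_a$. So it contains
$\bar\gamma_a$ and $\bar\omega^{g,n}_a$. By \eqref{eq:decomp} and Lemma~\ref{lem:gen} it
contains every bordism. Thus $\theta_n:=\varphi^{\otimes n}$ is a monoidal natural
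transformation with $G(\theta)=\varphi$.
\end{proof}

\begin{remark}\label{rem:final}\leavevmode
\begin{enumerate}
\item Give the hom-sets of an arbitrary symmetric monoidal category the discrete
topology. Then aQFTs do not depend on the areas. Likewise $P_a=\id$ in every RFA, so by
Lemma~\ref{lem:area} its structure maps are constant. The proof above therefore also
proves the classification of two-dimensional topological theories.
\item Some assumption on limits is needed for the theorem to be true. Give the hom-sets of
complex vector spaces the indiscrete topology, so that all continuity conditions are
empty. Then $A=\mathbb{C}$ with $\eta_a=\id$ and $\mu_a$, $\Delta_a$, $\eps_a$ all zero is
a commutative RFA. It violates $P_a\circ\eta_b=\eta_{a+b}$, which holds in $\Bc$, and so
it does not come from an aQFT.
\end{enumerate}
\end{remark}

\end{document}
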